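\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\ps}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\setlist[enumerate]{label={(\arabic*)},leftmargin=2em}

\begin{document}

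\title{Linear unit groups and polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a ring with sufficiently many units satisfies a polynomial identity as soon as its unit group is linear as an abstract group. This applies to division rings, to Banach algebras, and to semilocal rings in which $2$ is invertible. In particular, the multiplicative group of a division ring has a faithful representation of degree $n$ over some field if and only if the division ring has dimension at most $n^2$ over its center. The proof rests on a theorem of Borel--Tits type that makes no use of unipotent elements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If a ring $R$ embeds in a matrix ring over a field, then the groups $\GL_m(R)$ are linear. The theory of abstract homomorphisms supplies converses to this observation. For example, Kassabov and Sapir \cite{KS} proved that if the elementary group $\mathrm{EL}_3(R)$ is linear over $\mathbb C$, then an ideal of finite index in $R$ embeds in complex matrices. The reason is that the addition and multiplication of $R$ can be read from products and commutators of elementary matrices.

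When $m=1$ there are no elementary matrices, and a representation of $R^\times$ has no evident connection with addition. The basic test case is a division ring $D$: if $D^\times$ is a linear group, must $D$ be finite-dimensional over its center? To our knowledge, this has remained open.

In this paper we answer the question affirmatively, as a case of a theorem about all rings with sufficiently many units. We show that linearity of the unit group forces a polynomial identity. For prime rings, we show that the unit group has no faithful representation of smaller degree than the ring itself.

\subsection{Background}
\label{subsec:background}

Some hypothesis on the supply of units is needed, since the free algebra $\Q\langle x,y\rangle$ has unit group $\Q^\times$. We say that $R$ \emph{has many units} if, for all $c_1,\dots,c_k\in R$, there is an $x\in R$ such that every $x+c_i$ is a unit. Conditions of this kind were studied by Goodearl and Menal \cite{GM}. Infinite division rings and unital Banach algebras have many units. In order to treat congruence subgroups and Jacobson radicals at the same time, we work with the more flexible notion of a \emph{thick} group of units $\Gamma$ (Definition \ref{defn:thick}).

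The one consequence of addition that we use is that $s=a+b$ implies that $sb^{-1}$ commutes with $ab^{-1}$. Let $\varphi$ be a homomorphism from $\Gamma$ to a simple algebraic group, with dense image. The argument has three steps.
\begin{itemize}[leftmargin=2em]
\item In general position, the commutation relation confines $\varphi(a+b)$ to a coset of a maximal torus. Two decompositions of the same sum give two cosets, and these meet in one point.
\item Amenability of the additive group provides enough elements in general position.
\item Consequently, translations of the ring act on a variety by maps from a single algebraic family. They lie in an algebraic group, and the ring acts on the Lie algebra of their closure.
\end{itemize}

\subsection{Results}
\label{subsec:results}

Write $s_{2n}$ for the standard polynomial of degree $2n$. Our main results are the following. No continuity is assumed, and the fields have arbitrary characteristic.
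\begin{enumerate}
\item If $R$ has many units and $R^\times$ is linear of degree $n$, then $R$ satisfies $s_{2n}^m=0$ for some $m$. If moreover $R$ is prime, then $R$ embeds in the $n\times n$ matrices over a field (Theorem \ref{thm:main}).
\item For a division ring $D$ with center $F$, the group $D^\times$ is linear of degree $n$ if and only if $[D:F]\le n^2$ (Corollary \ref{cor:division}).
\item Let $R$ be any ring in which $2$ is invertible. If $R^\times$ is linear, then the Jacobson radical of $R$ satisfies a polynomial identity. If $R$ is semilocal, then so does $R$ (Corollary \ref{cor:semilocal}).
\item The Magnus groups of power series with constant term $1$ in $\Z\ps{x,y}$, and in $\F_p\ps{x,y}$ for odd $p$, are not linear in any degree (Corollary \ref{cor:magnus}).
\end{enumerate}
These are deduced from a description of homomorphisms that need not be injective.
\begin{enumerate}[resume]
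\item Let $\varphi$ be a homomorphism with dense image from a thick group to an adjoint simple algebraic group. Then exactly one of the following holds: $\varphi$ is induced by a homomorphism from the ring to a matrix ring, or $\varphi$ is constant on some additive translate of each finite set (Theorem \ref{thm:standard}).
\end{enumerate}
The second alternative does occur (Example \ref{eg:degenerate}).

\subsection{Context}

The model for (5) is the theorem of Borel and Tits \cite{BT} on isotropic simple groups. For groups generated by elementary matrices over noncommutative rings, see Chen \cite{Chen}, Kassabov--Sapir \cite{KS}, and Rapinchuk \cite{Rap}. These works depend on unipotent subgroups. Among anisotropic groups, Weisfeiler \cite{Wei} treated isomorphisms of those split by a quadratic extension.

For solvable unit groups, results in the direction of (1)--(3) are known: see Hua \cite{Hua} and Scott \cite{Scott} for division rings, and Amberg--Sysak \cite{AS} for radical rings. Linearity is a hypothesis of a different kind, since it implies no group law.

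The Magnus group over $\F_p$ contains the free pro-$p$ group of rank two. Lubotzky and Shusterman \cite{LS} proved that the latter is not linear of degree $2$ as an abstract group, and conjecture the same in every degree. Result (4) concerns the larger group and does not settle their conjecture. Our method also leaves open the Magnus group over $\F_2$ (Remark \ref{rem:two}).

\subsection{Notation and conventions}
\label{subsec:conv}

Rings are associative, unital and nonzero, and ideals are two-sided. A ring or an ideal is \emph{PI} if it satisfies a polynomial identity over $\Z$ in which some monomial of highest degree has coefficient $1$. A group is \emph{linear of degree $n$} if it embeds in $\GL_n$ of a field.

Throughout, $K$ is an algebraically closed field. Varieties are reduced and are identified with their $K$-points, and topological terms refer to the Zariski topology. Simple and semisimple algebraic groups are connected. \emph{Definable} means constructible; a map is definable if its graph is.

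\subsubsection{A note on attribution}
The commutation of $z$ with $1+z$ is basic to the work of Rapinchuk, Segev and Seitz on finite quotients of division algebras \cite{RSS}. Additive amenability was applied to multiplicative subgroups of rings by Bergelson and Shapiro \cite{BS}. Letting a ring act on the Zariski closure of its additive group, and the argument with jets in \S\ref{subsec:standard}, follow \cite{KS}. The construction of algebraic groups from generically defined maps is due to Weil and Hrushovski. The computations of \S\ref{subsec:prime} are variants of the Cartan--Brauer--Hua argument, and the passage from nil values to an identity in \S\ref{subsec:quotients} is Amitsur's \cite{Ami}.

\section{Thick groups of units}
\label{sec:thick}

This section involves no algebraic groups. We define thickness in \S\ref{subsec:thick} and consider subgroups of finite index in \S\ref{subsec:index}. In \S\ref{subsec:prime}, we show that in a prime ring the virtually solvable normal subgroups of a thick group are central.

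\subsection{Thickness}
\label{subsec:thick}

In \S\S\ref{sec:thick}--\ref{sec:PI}, we fix a ring $R$, an ideal $J$, and a central unit $t$, in one of two cases:
\begin{enumerate}[label=(\alph*)]
\item $J=R$ and $t=1$;
\item $2\in R^\times$, $R=\Z[1/2]\cdot 1+J$, and $t=1/2$.
\end{enumerate}
Any ideal of a ring containing $1/2$ falls under (b) after shrinking the ring.

Let $X=1+J$. Let $\cA$ be the group of permutations of $X$ of the form
\[
x\mapsto t^ix+c,\qquad i\in\Z,\quad c\in 1-t^i+J.
\]
It is metabelian, hence amenable. It contains the maps
\[
\tau_c(x)=x+c\quad(c\in J),\qquad \mu_b(x)=t(x+b)\quad(b\in X),
\]
which satisfy $\mu_b\mu_{b'}^{-1}=\tau_{t(b-b')}$. For $\gamma\in X\cap R^\times$, the permutation $\lambda_\gamma(x)=\gamma x$ of $X$ normalizes $\cA$.

\begin{defn}
\label{defn:thick}
A subset $Y\subset X$ is \emph{thick} if for every finite $F\subset\cA$ there is an $x\in X$ with $Fx\subset Y$. A \emph{thick group} is a subgroup of $R^\times$ that is a thick subset of $X$.
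\end{defn}

In case (a), the group $R^\times$ is thick exactly when $R$ has many units. We use the following observations freely. If $Y$ is thick, then $Y-Y=J$, and $\{x\in X: Fx\subset Y\}$ is thick for every finite $F\subset \cA$. The image of a thick group in a quotient ring is thick.

From now on, $\Gamma$ is a thick group. Since $\Gamma-\Gamma=J$, it spans $R$ over $\Z[t]$.

\subsection{Subgroups of finite index}
\label{subsec:index}

\begin{lem}
\label{lem:index}
Let $\Gamma_0$ be a normal subgroup of finite index in $\Gamma$, and let $J_0$ be the $\Z[t]$-span of $\Gamma_0-\Gamma_0$. Then $J_0$ contains an ideal $I$ of $R$ that has finite index in $J$. In case (a), we have $I=J_0=R$.
\end{lem}

\begin{proof}
Let $\gamma_1,\dots,\gamma_k$ represent $\Gamma/\Gamma_0$. Then $\Gamma\subset\bigcup_i(\gamma_i+\gamma_iJ_0)$, and each $\gamma_iJ_0$ has the same index in $J$ as $J_0$. Suppose this index is infinite. A group is never a finite union of cosets of subgroups of infinite index \cite{Neu}, so we can choose $c_0,\dots,c_k\in J$ whose pairwise differences lie outside $\bigcup_i\gamma_iJ_0$. By the pigeonhole principle, no translate of $\{c_0,\dots,c_k\}$ lies in $\Gamma$. This contradicts thickness.

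Hence $I=\bigcap_i\gamma_iJ_0$ has finite index in $J$. We have $\Gamma_0J_0=J_0$, and $\gamma J_0=J_0\gamma$ for $\gamma\in\Gamma$. So $I$ is stable under $t$ and under multiplication by $\Gamma$ on both sides, and is therefore an ideal. In case (a), some translate of a transversal of $R/I$ lies in $\Gamma$, so $I$ contains a unit.
\end{proof}

\subsection{Normal subgroups in prime rings}
\label{subsec:prime}

In this subsection, we assume that $R$ is prime and $J\ne0$. An element $z$ that commutes with a nonzero ideal $I$ is central, because $I(rz-zr)=0$ for all $r\in R$. In particular, an element that commutes with a thick set is central.

\begin{lem}
\label{lem:FC}
An element of $R$ that commutes with a subgroup of finite index in $\Gamma$ is central.
\end{lem}

\begin{proof}
By Lemma \ref{lem:index}, it is enough to see that $J$ is infinite. Otherwise $R\subset\End_\Z(J)$ is a finite prime ring, hence simple. Then $X=J=R$ is finite, and thickness gives $0\in\Gamma$, which is absurd.
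\end{proof}

\begin{lem}
\label{lem:CBH}
A commutative subring $L\subset R$ that is normalized by $\Gamma$ is central.
\end{lem}

\begin{proof}
We first show that $L$ is reduced. A nonzero nilpotent $\ell_0\in L$ is not central, so some $\gamma\ell_0\gamma^{-1}-\ell_0$ with $\gamma\in\Gamma$ is a nonzero nilpotent element of $L\cap J$. It therefore suffices to show that $\ell\in L\cap J$ and $\ell^2=0$ imply $\ell=0$.

Let $\xi$ lie in the thick set where $\xi,\xi+\ell\in\Gamma$. The element $\delta=1+\xi^{-1}\ell\in\Gamma$ satisfies $\delta\ell=\ell$, so $\delta^{-1}\ell\delta=\ell+\ell\xi^{-1}\ell$. Thus $\ell\xi^{-1}\ell\in L$. Let $\ell'=\gamma\ell\gamma^{-1}$ with $\gamma\in\Gamma$, and let $w=\ell\ell'$. Then
\[
w\xi^{-1}w=\ell'(\ell\xi^{-1}\ell)\ell'=(\ell\xi^{-1}\ell)\ell'^2=0.
\]
So the commuting elements $\xi w\xi^{-1}$ and $w$ have product zero, and hence $w\xi w=0$. Varying $\xi$ gives $wJw=0$, so $w=0$. This says that $\ell\gamma\ell=0$ for all $\gamma\in\Gamma$. Hence $\ell J\ell=0$ and $\ell=0$.

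Now let $a\in L$, and let $x$ lie in the thick set where $x$ and $y=t(x+1)$ are in $\Gamma$. Write $a_x=xax^{-1}$, $a_y=yay^{-1}$ and $d=a_y-a_x$. From $a_y(x+1)=a_xx+a$, we get
\[
dx=a-a_y.
\]
Both $d$ and $dx$ commute with $a$, so $d(xa-ax)=0$. Since
\[
xa-ax=(a_x-a)x=(a_y-a)(x+1),
\]
it follows that $d(a_x-a)=d(a_y-a)=0$. Thus $d^2=0$, so $d=0$ and $a_y=a$. Therefore $a$ commutes with a thick set of $x$.
\end{proof}

\begin{prop}
\label{prop:solvable}
Every virtually solvable normal subgroup $S$ of $\Gamma$ is central in $R$.
\end{prop}

\begin{proof}
Assume first that $S$ is solvable. By induction on the derived length, we may assume that $[S,S]$ is central in $R$. The center $S_0$ of $S$ is central in $R$ by Lemma \ref{lem:CBH}. Suppose, for a contradiction, that $a,b\in S$ do not commute.

Let $E$ be the fraction field of the center of $R$, and work in the central localization $ER\supset R$. Elements of distinct cosets of $S_0$ in $S$ are eigenvectors for conjugation by $S$ with distinct characters, so they are linearly independent over $E$. Define the \emph{length} of an element of the span $ES$ to be the number of cosets that occur in it.

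We claim that if $x$ and $y=t(x+1)$ lie in $\Gamma$ and $xa\ne ax$, then $x\in ES$ and $x$ has length at most $4$. As in the previous proof, $(a_y-a_x)x=e$, where $e=a-a_y$ is nonzero and has length at most $2$. If $a_y\in a_xS_0$, then $a_y-a_x\in E^\times a_x$ and the claim follows. Otherwise, some $g\in S$ conjugates $a_y$ to $\chi a_y$ and $a_x$ to $\chi'a_x$, with $\chi\ne\chi'$ in $E$. Multiplying our equation on the left by $g$ and on the right by $x^{-1}g^{-1}x\in S$ gives $(\chi a_y-\chi'a_x)x=e'$, where $e'$ has length at most $2$. Then $(\chi-\chi')a_xx=e'-\chi e$, which proves the claim.

One of $x$ and $\mu_b(x)$ fails to commute with $a$. By the claim, a thick set of $x$ have length at most $5$, so all elements of $J$ have length at most $10$. Since $J$ contains all sums of elements $g-1$ with $g\in S$, the group $S/S_0$ is finite. The automorphisms of $S$ that are trivial on $S_0$ and on $S/S_0$ embed in the finite group $\Hom(S/S_0,E^\times)$. So a subgroup of finite index in $\Gamma$ centralizes $S$. By Lemma \ref{lem:FC}, $S$ is central, a contradiction.

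In general, the largest solvable normal subgroup of $S$ has finite index and is normal in $\Gamma$, hence central. By Schur's theorem $[S,S]$ is finite, so it is central by Lemma \ref{lem:FC}. Thus $S$ is solvable.
\end{proof}

\section{Homomorphisms to algebraic groups}
\label{sec:hom}

The goal of this section is Theorem \ref{thm:standard}. We collect facts about centralizers in \S\ref{subsec:centralizers} and produce elements in general position in \S\ref{subsec:generic}. The main construction is in \S\ref{subsec:addition}, where we express addition by definable maps. We place these maps in an algebraic group in \S\ref{subsec:germs}, and prove the theorem in \S\ref{subsec:standard}.

\subsection{Centralizers}
\label{subsec:centralizers}

Let $H$ be an adjoint semisimple group over $K$, with maximal torus $T$. Then $H$ is the identity component of the algebraic group $\Aut(H)$. There is a dense open subset $H^\sr\subset H$ consisting of elements whose centralizer in $\Aut(H)$ is a maximal torus of $H$. For centralizers in $H$ this is \cite[2.15]{Ste}. The version for $\Aut(H)$ follows, because the finite group $N_{\Aut(H)}(T)/T$ acts faithfully on $T$.

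If $H$ is simple, then it is simple as an abstract group, and it is not virtually solvable.

\begin{lem}
\label{lem:twotori}
Let $H$ be adjoint and simple, and let $1\ne y\in H$. For all $g$ in a dense open subset $O_y\subset H^\sr$, the only element of $H$ that commutes with both $g$ and $y$ is $1$.
\end{lem}

\begin{proof}
Only finitely many closed subgroups $P$ contain $T$. Indeed, $P^0$ is generated by $T$ and some of the root groups \cite[13.20]{Bor}, and $P=P^0N_P(T)$. So the centralizers of the nontrivial elements of $T$ form a finite list $P_1,\dots,P_r$ of proper closed subgroups. The conjugates of $y$ generate $H$, so the set $U$ of $h\in H$ with $h^{-1}yh\notin\bigcup_i P_i$ is open and dense. The elements of $H^\sr$ that lie in $hTh^{-1}$ for some $h\in U$ have the required property, and they form a dense constructible set.
\end{proof}

\subsection{General position}
\label{subsec:generic}

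Let $\varphi:\Gamma\to G$ be a homomorphism with dense image to an algebraic group, not necessarily connected. For a finite nonempty $F\subset\cA$ and a dense open $O\subset G$, let
\[
X(F,O)=\{x\in X : Fx\subset\varphi^{-1}(O)\}.
\]

\begin{prop}
\label{prop:generic}
The sets $X(F,O)$ are nonempty.
\end{prop}

\begin{proof}
Let $Y=G\setminus O$, and fix $m>2|F|\dim G$. Using density, choose $\gamma_1,\dots,\gamma_m\in\Gamma$ successively so that $Y_j=\varphi(\gamma_j)Y$ contains no irreducible component of any intersection of some of $Y_1,\dots,Y_{j-1}$. Any $k$ of the $Y_j$ then meet in dimension at most $\dim G-k$. So each point of $G$ lies in at most $\dim G$ of them.

Suppose that $X(F,O)$ is empty, and put $F_j=\lambda_{\gamma_j}F\lambda_{\gamma_j}^{-1}$. Then $\varphi(F_jx)$ meets $Y_j$ whenever $F_jx\subset\Gamma$. Let $F'=\bigcup_jF_j$. Since $\cA$ is amenable, there is a finite nonempty $\Phi\subset\cA$ with $|F'\Phi|\le2|\Phi|$. Choose $x_0$ with $F'\Phi x_0\subset\Gamma$.

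We count the pairs $(j,g)$ with $g\in F'\Phi$ and $\varphi(gx_0)\in Y_j$. For fixed $j$, every $f\in\Phi$ yields such a $g$ in $F_jf$, and each $g$ arises from at most $|F|$ elements $f$. Hence
\[
m|\Phi|/|F|\le|F'\Phi|\dim G\le2|\Phi|\dim G,
\]
contrary to the choice of $m$.
\end{proof}

We say that a property holds for \emph{almost all} $x$ if it holds on some $X(F,O)$. These sets form a filter base. The filter is invariant under the group $\cG$ generated by $\cA$ and the $\lambda_\gamma$ for $\gamma\in\Gamma$, because
\[
g^{-1}X(F,O)=X(Fg,O)\quad(g\in\cA),\qquad
\lambda_\gamma X(F,O)=X(\lambda_\gamma F\lambda_\gamma^{-1},\varphi(\gamma)O).
\]

\subsection{Recovering addition}
\label{subsec:addition}

For the rest of this section, $H$ is an adjoint simple group over $K$, and $\varphi:\Gamma\to H$ is a homomorphism with dense image.

\begin{defn}
\label{defn:degenerate}
We call $\varphi$ \emph{degenerate} if, for every finite $C\subset J$, there is an $x\in X$ such that $x+C\subset\Gamma$ and $\varphi$ is constant on $x+C$.

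We call $\varphi$ \emph{standard} if $\varphi=\beta\circ\psi|_\Gamma$ for a ring homomorphism $\psi:R\to M_d(K)$ and a surjective homomorphism of algebraic groups $\beta:\GL_d\to H$. In this case, the kernel of $\beta$ consists of the scalars, and $H$ has rank $d-1$.
\end{defn}

\begin{lem}
\label{lem:ruler}
Let $\alpha,\alpha'$ be central units of $R$. Let $s,a_i,b_i\in\Gamma$ satisfy $s=\alpha a_i+\alpha'b_i$ for $i=1,\dots,k$. Assume that all $\varphi(a_ib_i^{-1})$ and $\varphi(sb_i^{-1})$ lie in $H^\sr$, that $y=\varphi(b_1b_2^{-1})\ne1$, and that $\varphi(sb_1^{-1})\in O_y$. Then $\varphi(s)$ is the unique $h\in H$ such that $h\varphi(b_i)^{-1}$ commutes with $\varphi(a_i)\varphi(b_i)^{-1}$ for every $i$.
\end{lem}

\begin{proof}
The elements $a_ib_i^{-1}$ and $sb_i^{-1}=\alpha a_ib_i^{-1}+\alpha'$ commute. So their images have the same centralizer, a maximal torus $T_i$. An element $h$ has the stated property if and only if $h\varphi(s)^{-1}\in\bigcap_iT_i$. With $g=\varphi(sb_1^{-1})$, the tori $T_1$ and $T_2$ are the centralizers of $g$ and $gy$. Their intersection is trivial by Lemma \ref{lem:twotori}.
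\end{proof}

Until \S\ref{subsec:standard}, assume that $\varphi$ is not degenerate. Choose a finite $C_0\subset J$ such that $\varphi$ is nonconstant on every translate of $C_0$ contained in $\Gamma$. Put $C=\{0\}\cup(-C_0)\cup tC_0$. For $x$ with $x+C\subset\Gamma$, define
\[
\iota(x)=(\varphi(x+c))_{c\in C}\in H^C.
\]

\begin{prop}
\label{prop:maps}
For each $g\in\cG$, there is a definable map $f_g:H^C\to H^C$ such that $\iota(gx)=f_g(\iota(x))$ for almost all $x$. For the elements $g=\tau_c\lambda_\gamma$ with $c\in J$ and $\gamma\in\Gamma$, the maps $f_g$ can be chosen in a single definable family.
\end{prop}

\begin{proof}
Define $\Theta:H^C\times H^C\to H$ as follows. If there is a unique $h$ such that $hq_i^{-1}$ commutes with $p_iq_i^{-1}$ for all $i\in C$, let $\Theta(p,q)=h$. Otherwise, let $\Theta(p,q)=1$. This map is definable.

For $b\in X$ and $c,c'\in C$, we have
\begin{align*}
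\mu_b(x)+c&=t(x+c')+t(b+t^{-1}c-c'),\\
\mu_b^{-1}(x)+c&=t^{-1}(x+c')-(b-c+t^{-1}c').
\end{align*}
Call $b$ \emph{admissible} if all the elements $b+t^{-1}c-c'$ and $b-c+t^{-1}c'$ lie in $\Gamma$. The admissible elements form a thick set.

Fix an admissible $b$ and fix $c\in C$. As $c'$ varies, the elements $b+t^{-1}c-c'$ include a translate of $C_0$, so $\varphi$ is not constant on them. The other hypotheses of Lemma \ref{lem:ruler} hold for almost all $x$. Hence, for almost all $x$,
\[
\varphi(\mu_b(x)+c)=\Theta\big(\iota(x),(\varphi(b+t^{-1}c-c'))_{c'\in C}\big).
\]
The same reasoning applies to the second identity. This gives maps for $\mu_b$ and $\mu_b^{-1}$, in a definable family with parameters in $H^{C\times C}$.

Because the filter is $\cG$-invariant, $f_g\circ f_{g'}$ serves as $f_{gg'}$. Every translation is of the form $\mu_b\mu_{b'}^{-1}$ with $b$ and $b'$ admissible, so all translations are given by one family. Finally,
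\[
\varphi(\gamma x+c)=\varphi(\gamma)\,\varphi(\tau_{\gamma^{-1}c}(x)),
\]
and the last factor is the $0$-coordinate of $\iota(\tau_{\gamma^{-1}c}(x))$. So the $\lambda_\gamma$ are also given by one family. Every element of $\cG$ is a product of the elements we have treated.
\end{proof}

\subsection{An algebraic group of germs}
\label{subsec:germs}

We recall some standard facts about definable sets over $K$; see \cite[\S\S3.2, 6.2, 7.4]{Mar} and \cite[Ch.~4]{Poi}.
\begin{itemize}[leftmargin=2em]
\item Definable bijections preserve dimension and \emph{degree}, the number of components of top dimension. Dimension varies definably in definable families.
\item The quotient of a definable set by a definable equivalence relation can be identified with a definable set.
\item A definable group is definably isomorphic to an algebraic group (Weil--Hrushovski). A definable subgroup of an algebraic group is closed.
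\item A definable homomorphism from $\GL_d$ to an algebraic group is a morphism, after precomposition with a power of Frobenius if the characteristic is positive.
\end{itemize}

Among the members $X_0$ of the filter on which $\iota$ is defined, choose one for which the closure $Z$ of $\iota(X_0)$ is minimal. Say that a definable property holds \emph{generically} if it holds on $Z$ outside a subset of dimension less than $\dim Z$. By minimality, a definable property that holds at $\iota(x)$ for almost all $x$ holds on a dense subset of $Z$, and therefore holds generically.

Let $\cB$ be the group of definable bijections between subsets of $Z$ whose complements have dimension less than $\dim Z$, where two are identified if they agree generically. For $g,g'\in\cG$, the relations
\[
f_g(z)\in Z,\qquad f_{gg'}(z)=f_g(f_{g'}(z)),\qquad f_{g^{-1}}(f_g(z))=z
\]
hold at $z=\iota(x)$ for almost all $x$, hence generically. So $g\mapsto f_g$ defines a homomorphism $j:\cG\to\cB$.

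Call a subset of $\cB$ \emph{definable} if it is the set of classes of a definable family of maps. Generic equality is a definable relation on the parameters. So such a subset has the structure of a definable set, unique up to definable bijection. Products, inverses, unions and differences of definable subsets are definable, and the group operations on them are definable maps.

\begin{lem}
\label{lem:envelope}
The group $\Delta=\{j(\tau_c\lambda_\gamma):c\in J,\ \gamma\in\Gamma\}$ is contained in a definable subgroup $\bG$ of $\cB$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:maps}, $\Delta$ lies in a definable set $W\subset\cB$. Choose $W$ of least dimension, and then of least degree. For $\delta\in\Delta$ we have $\Delta\subset W\cap\delta W$, so $\dim(W\setminus\delta W)<\dim W$. Applying this also to $\delta^{-1}$, we see that $\Delta$ lies in the group
\[
\bG=\{g\in\cB:\dim(W\mathbin{\triangle}gW)<\dim W\}.
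\]
This group is contained in $WW^{-1}$, and is cut out there by a definable condition.
\end{proof}

We regard $\bG$ as an algebraic group. Let $A\subset\bG$ be the closure of $\{j(\tau_c)\}_{c\in J}$, and let $M\subset\bG$ be the closure of $\{j(\lambda_\gamma)\}_{\gamma\in\Gamma}$. Then $A$ is commutative and is normalized by $M$.

Let $u:Z\to H$ be the $0$-coordinate. The elements $m\in M$ for which there is an $h\in H$ with $u(mz)=h\,u(z)$ generically form a definable subgroup. It contains each $j(\lambda_\gamma)$, with $h=\varphi(\gamma)$, so it is all of $M$. Thus $m\mapsto h$ is a definable homomorphism
\[
\pi:M\to H,\qquad \pi(j(\lambda_\gamma))=\varphi(\gamma).
\]
Its image is closed and dense, so $\pi$ is surjective. In particular, $\pi$ maps each normal subgroup of $M$ onto $1$ or onto $H$.

\begin{lem}
\label{lem:centralizer}
The centralizer $N$ of $A$ in $M$ satisfies $\pi(N)=1$.
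\end{lem}

\begin{proof}
Suppose not, so that $\pi([N,N])=H$. Fix $b\in\Gamma$ and put $\nu=j(\mu_b)$. We have
\[
\lambda_\gamma\mu_b\lambda_\gamma^{-1}=\tau_{t(\gamma-1)b}\,\mu_b.
\]
So the definable subgroup of $M$ that normalizes the coset $A\nu$ is all of $M$. The map $m\mapsto m\nu m^{-1}\nu^{-1}$ is then a homomorphism $N\to A$. Hence $[N,N]$ commutes with $\nu$.

Let $v=u\circ\nu$ and $w=vu^{-1}$, regarded as generically defined $H$-valued functions. Since $\mu_b(x)b^{-1}$ commutes with $xb^{-1}$, the function $w$ generically commutes with $u\varphi(b)^{-1}$. Let $m\in[N,N]$ and $h=\pi(m)$. Substituting $mz$ for $z$ replaces $u$ by $hu$ and $v$ by $hv$. So $hwh^{-1}$ commutes with $hu\varphi(b)^{-1}$; that is, $w$ commutes with $u\varphi(b)^{-1}h$. Therefore $w$ generically commutes with $h$. Some finite subset of $H$ has trivial centralizer, so $w=1$ generically.

We have shown that $u$ is invariant under $j(\mu_b)$ for all $b\in\Gamma$, and hence under all $j(\tau_c)$. For $c\in C$, the function $u\circ j(\tau_c)$ is generically the $c$-coordinate. So a component of $Z$ lies in the diagonal of $H^C$. But $\iota(X_0)$ is dense in $Z$, and it misses the diagonal, as we now check. Invariance under all translations applies equally to the $c\in C_0$: the definable property
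\[
u(f_{\tau_c}(z))\ \text{is independent of}\ c\in C_0
\]
holds generically. By the choice of $C_0$, its negation holds at $\iota(x)$ for almost all $x$, and so also holds generically. This is the desired contradiction, and it does not require any further information about $\iota(X_0)$.
\end{proof}

\subsection{Standard homomorphisms}
\label{subsec:standard}

\begin{thm}
\label{thm:standard}
Let $\Gamma$ be a thick group, let $H$ be an adjoint simple group over $K$, and let $\varphi:\Gamma\to H$ be a homomorphism with dense image. Then $\varphi$ is standard if and only if it is not degenerate.
\end{thm}

\begin{proof}
Suppose that $\varphi=\beta\circ\psi$ is standard. Since $\psi(\Gamma)$ is not commutative, there are $c,c'\in J$ with $\psi(c)$ and $\psi(c')$ linearly independent. If $\varphi$ were constant on $\{x,x+c,x+c'\}$, both would be multiples of $\psi(x)$. So $\varphi$ is not degenerate.

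Conversely, suppose that $\varphi$ is not degenerate, and keep the notation of \S\ref{subsec:germs}. Let $R_1=\Z\cdot1+J$, the additive span of $\Gamma$. Conjugation by $j(\lambda_\gamma)$ is an automorphism of $A$ that sends $j(\tau_c)$ to $j(\tau_{\gamma c})$. Taking sums, we obtain for each $r\in R_1$ an endomorphism of $A$ that sends $j(\tau_c)$ to $j(\tau_{rc})$. It is unique, by density. Differentiation gives a ring homomorphism
\[
R_1\to\End_K(\Lie A),
\]
which agrees on $\Gamma$ with the adjoint action of $M$. Let $V_1,\dots,V_r$ be the composition factors of $\Lie A$ under $M$. Since $\Gamma$ has dense image in $M$, they are also the composition factors under $R_1$.

Let $M_i$ be the kernel of the action of $M$ on $V_i$. We claim that $\pi(\bigcap_iM_i)=1$. Consider the normal subgroups
\[
N\subset N'\subset N''\subset\textstyle\bigcap_iM_i
\]
of $M$, where $N'$ is the centralizer of $A^0$ and $N''$ is the kernel of the action on $\Lie A$. By Lemma \ref{lem:centralizer}, it is enough to show that the successive quotients are virtually solvable. A subgroup of finite index in $N'/N$ embeds in $\Hom(A/A^0,A^0)$, and the last quotient is unipotent. For the middle quotient, let $(\mathcal O,\mathfrak m)$ be the local ring of $A$ at the identity. The kernels of the actions of $M$ on $\mathcal O/\mathfrak m^k$ form a descending chain of closed subgroups with intersection $N'$. So $N''/N'$ acts faithfully on some $\mathcal O/\mathfrak m^k$. This action is unipotent, because it is trivial on $\mathfrak m/\mathfrak m^2$. The claim follows.

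If $\pi(M_i)=H$ for every $i$, then an iterated commutator of the $M_i$ lies in their intersection and maps onto $H$. So $\pi(M_i)=1$ for some $i$. Let $\psi:R_1\to M_d(K)$ be the action on this $V_i$. Then $\pi$ factors through the image of $M$ in $\GL_d$, which is the closure of $\psi(\Gamma)$. In particular, $\psi(J)$ is infinite.

We show that this image is $\GL_d$. The closure of $\psi(J)$ is an additive subgroup of $M_d(K)$ of positive dimension. Its tangent space at $0$ is stable under multiplication by $\psi(\Gamma)$ on both sides. Since $\psi(\Gamma)$ spans $M_d(K)$ by Burnside's theorem, the tangent space is all of $M_d(K)$. So $\psi(J)$ is dense in $M_d(K)$. Given $k$, we can therefore choose a finite $C'\subset J$ such that no nonzero polynomial of degree at most $k$ vanishes on $\psi(C')$. The same is true of every translate of $\psi(C')$, and $\psi(\Gamma)$ contains such a translate. Hence $\psi(\Gamma)$ is dense.

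Thus $\varphi=\beta\circ\psi$ for a surjective definable homomorphism $\beta:\GL_d\to H$. In positive characteristic, we precompose $\beta$ with a power of Frobenius and compose $\psi$ with the inverse power. So we may assume that $\beta$ is a morphism. In case (a), $R_1=R$. In case (b), $\psi(J)=2\psi(J)$ is nonzero, so $2\in K^\times$, and $\psi$ extends to $R=R_1[1/2]$.
\end{proof}

\section{Polynomial identities}
\label{sec:PI}

We now consider a linear representation of $\Gamma$. In \S\ref{subsec:components}, we deal with the components of its Zariski closure. In \S\ref{subsec:quotients}, we show that the standard simple factors account for every noncommutative prime quotient of $R$. The main theorem follows in \S\ref{subsec:main}.

\subsection{Reduction to a connected group}
\label{subsec:components}

\begin{prop}
\label{prop:connected}
Let $H$ be an adjoint semisimple group, and let $\varphi:\Gamma\to\Aut(H)$ be a homomorphism such that the closure $G$ of its image contains $H$. Let $\Gamma_0=\varphi^{-1}(H)$, let $J_0$ be as in Lemma \ref{lem:index}, and let $R_0=\Z[t]\cdot1+J_0$. Then $\Gamma_0$ is a thick group for $(R_0,J_0,t)$.
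\end{prop}

\begin{proof}
The ring $R_0$ is the image of the group ring $\Z[t][\Gamma_0]$, and $J_0$ is the image of the augmentation ideal. In case (a), both equal $R$ by Lemma \ref{lem:index}. So $(R_0,J_0,t)$ falls under the same case as $(R,J,t)$.

We use the filter attached to $\varphi:\Gamma\to G$. Let $\cA'$ be the set of $g\in\cA$ such that, for almost all $x$, we have $x\in\Gamma_0$ if and only if $gx\in\Gamma_0$. Since the filter is invariant, $\cA'$ is a subgroup.

Let $b\in\Gamma_0$. For almost all $x$, the commuting elements $\varphi(xb^{-1})$ and $\varphi(\mu_b(x)b^{-1})$ lie in the dense open set $H^\sr\cup(G\setminus H)$. If one of them lies in $H$, then its centralizer is a torus of $H$, and so the other lies in $H$ too. Thus $\mu_b\in\cA'$. These $\mu_b$ generate a group containing all maps $x\mapsto t^ix+c$ with $c\in1-t^i+J_0$.

It remains to see that every member of the filter meets $\Gamma_0$. If not, then by invariance almost all $x$ lie outside each of the finitely many cosets $\gamma\Gamma_0$. This is impossible, as almost all $x$ lie in $\Gamma$.
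\end{proof}

\subsection{Prime quotients}
\label{subsec:quotients}

In this subsection, $H=H_1\times\dots\times H_r$ is a product of adjoint simple groups, with $r\ge0$. We assume that $\varphi=(\varphi_i):\Gamma\to H$ has dense image and virtually solvable kernel. For each $i$ such that $\varphi_i$ is not degenerate, Theorem \ref{thm:standard} provides $\psi_i:R\to M_{d_i}(K)$.

\begin{prop}
\label{prop:primes}
If $P$ is a prime ideal of $R$ and $R/P$ is not commutative, then $P$ contains the kernel of some $\psi_i$.
\end{prop}

\begin{proof}
Suppose not, and use bars for images in $R/P$. Note that $\bar J\ne0$, so \S\ref{subsec:prime} applies to $\bar\Gamma$. Let $N_i=\ker\varphi_i$. Let $I_i=J$ if $\varphi_i$ is degenerate, and $I_i=J\cap\ker\psi_i$ otherwise. Since $P$ is prime, $\bar I_i\ne0$.

We claim that any $z\in\bar R$ that commutes with $\bar N_i$ is central. Let $c\in I_i$ and $a\in R$. In both cases there is an $x$ such that $x$, $x+c$ and $x+ca$ lie in $\Gamma$ and have the same image under $\varphi_i$. So $1+x^{-1}c$ and $1+x^{-1}ca$ lie in $N_i$, and
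\[
\bar x^{-1}\bar c\,\bar az=z\,\bar x^{-1}\bar c\,\bar a=\bar x^{-1}\bar c\,z\bar a.
\]
Thus $\bar I_i(\bar az-z\bar a)=0$, which proves the claim.

Let $W_k=N_1\cap\dots\cap N_k$, with $W_0=\Gamma$. We show by descending induction that $\bar W_k$ is central. For $k=r$, this is Proposition \ref{prop:solvable}. Suppose that $\bar W_k$ is central. Then so is $[\bar W_{k-1},\bar N_k]$. By the three subgroups lemma, $[\bar W_{k-1},\bar W_{k-1}]$ commutes with $\bar N_k$, so it is central by the claim. Hence $\bar W_{k-1}$ is solvable, and it is central by Proposition \ref{prop:solvable}.

So $\bar\Gamma$ is central and $\bar R$ is commutative, a contradiction.
\end{proof}

\begin{cor}
\label{cor:identity}
If $H$ has rank less than $n$, then $J$ satisfies $s_{2n}^m=0$ for some $m$.
\end{cor}

\begin{proof}
We have $d_i\le n$. By Proposition \ref{prop:primes} and the Amitsur--Levitzki theorem, $s_{2n}$ vanishes on every prime quotient of $R$. The intersection of the prime ideals is nil, so each value of $s_{2n}$ on $J$ is nilpotent.

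Take ultrapowers $J^*$, $\Gamma^*$ and $K^*$ with respect to a nonprincipal ultrafilter on $\mathbb N$. Then $\Gamma^*$ is a thick group for $(\Z[t]\cdot1+J^*,J^*,t)$, as one checks coordinate by coordinate. The map $\Gamma^*\to H(K^*)$ has dense image and virtually solvable kernel. So each value of $s_{2n}$ on $J^*$ is nilpotent as well. A sequence of values on $J$ with index of nilpotence tending to infinity would contradict this.
\end{proof}

\subsection{The main theorem}
\label{subsec:main}

\begin{thm}
\label{thm:main}
Let $\Gamma$ be a thick group, and suppose that it has an $n$-dimensional representation over a field with virtually solvable kernel.
\begin{enumerate}
\item Some ideal $I$ of $R$ of finite index in $J$ satisfies $s_{2n}^m=0$ for some $m$. In particular, $J$ is PI.
\item In case \textup{(a)}, $R$ satisfies $s_{2n}^m=0$. If moreover $R$ is prime, then $R$ embeds in $M_d(L)$ for some field $L$ and some $d\le n$.
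\end{enumerate}
\end{thm}

\begin{proof}
We may assume that the representation is defined over an algebraically closed field $K$. Let $G$ be the closure of its image, and let $H$ be the adjoint group of the quotient of $G^0$ by its radical. The derived group of $G^0$ lies in $\mathrm{SL}_n$ and maps onto $H$, so $H$ has rank less than $n$. Conjugation gives a homomorphism $G\to\Aut(H)$ with virtually solvable kernel, whose image contains $H$.

Apply Proposition \ref{prop:connected} to the composite $\Gamma\to\Aut(H)$. The resulting thick group $\Gamma_0$ maps to $H$ with dense image and virtually solvable kernel. By Corollary \ref{cor:identity}, $J_0$ satisfies $s_{2n}^m=0$, and Lemma \ref{lem:index} provides $I\subset J_0$. The finite quotient $J/I$ satisfies $x^a=x^b$ for some $a>b\ge1$. Substituting $x_i^a-x_i^b$ for each variable $x_i$ of $s_{2n}^m$ gives an identity for $J$. This proves (1).

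In case (a), we have $R_0=J_0=R$. Let $R$ be prime. If it is commutative, it embeds in its fraction field. Otherwise, Proposition \ref{prop:primes} with $P=0$ shows that some $\psi_i$ is injective.
\end{proof}

\section{Examples}
\label{sec:examples}

We describe several sources of thick groups, and what Theorem \ref{thm:main} says for each.

\subsection{Prime rings and division rings}

By Posner's theorem, a prime PI ring has a central simple ring of fractions. Its degree $d$ is the \emph{PI degree} of the ring, and is the least $d$ for which the ring embeds in $M_d$ of a field \cite[Ch.~1]{Row}.

\begin{cor}
\label{cor:division}
Let $R$ be a prime ring with many units. Then $R^\times$ is linear of degree $n$ if and only if $R$ is PI of PI degree at most $n$. In particular, for a division ring $D$ with center $F$, the group $D^\times$ is linear of degree $n$ if and only if $[D:F]\le n^2$.
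\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{thm:main}(2) and Posner's theorem. An infinite division ring has many units, and a finite one is a field.
\end{proof}

\begin{eg}
\label{eg:degenerate}
Let $\Lambda$ be a free group of rank two with a bi-invariant order, and let $D=\Q((\Lambda))$ be its Malcev--Neumann division ring. Taking the least element of the support gives a surjection $D^\times\to\Lambda$. It is constant on $x+C$ whenever $x\in\Lambda$ is smaller than the supports of all elements of $C$. Composing with any homomorphism $\Lambda\to H$ with dense image gives a degenerate homomorphism. Here $H$ can be any adjoint simple group over $\mathbb C$.
\end{eg}

\subsection{Radicals and semilocal rings}

Recall that $R$ is \emph{semilocal} if its quotient by the Jacobson radical $\rad R$ is a finite product of matrix rings over division rings.

\begin{cor}
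\label{cor:semilocal}
Let $R$ be a ring.
\begin{enumerate}
\item If $2\in R^\times$ and $1+\rad R$ is linear, then $\rad R$ is PI.
\item Let $R$ be semilocal, and assume that $2\in R^\times$ or that $R$ has no proper ideal of finite index. If $R^\times$ is linear, then $R$ is PI.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply case (b) with $J=\rad R$ and $\Gamma=X$.

For (2), note that $M_k(D)$ has many units when $D$ is an infinite division ring. Indeed, we can choose the entries of a diagonal matrix $x$ one at a time so that all leading principal submatrices of the $x+c_i$ are invertible, since each $i$ excludes one value at each step. Let $J$ be the intersection of the maximal ideals of finite index, or $R$ if there are none. Invertibility is detected modulo $\rad R$, so $(1+J)\cap R^\times$ is thick, in case (a) if $J=R$ and in case (b) otherwise. Hence $J$ is PI. As $R/J$ is finite, so is $R$, by the substitution used in the proof of Theorem \ref{thm:main}.
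\end{proof}

\subsection{Banach algebras and congruence subgroups}

\begin{cor}
\label{cor:banach}
The ring $B$ satisfies $s_{2n}^m=0$ for some $m$ in each of the following cases.
\begin{enumerate}
\item $B$ is a Banach algebra over a complete nontrivially valued field, and $B^\times$ is linear of degree $n$.
\item There is a central non-zero-divisor $\varpi\in\rad B$ such that $1+\varpi B$ is linear of degree $n$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), $B$ has many units: take $x$ to be a scalar of large absolute value. In (2), the group $\Gamma=\varpi^\Z\times(1+\varpi B)$ is thick in $R=B[1/\varpi]$, because $\varpi^{-k}+c=\varpi^{-k}(1+\varpi^kc)$ lies in $\Gamma$ for large $k$. It has an $n$-dimensional representation with kernel $\varpi^\Z$.
\end{proof}

\begin{eg}
A group algebra in characteristic zero is PI only if the group is virtually abelian \cite[Ch.~5]{Pas}. So if $G$ is not virtually abelian, then $\ell^1(G)^\times$ is not linear. If in addition $G$ is profinite, then $1+p\Z_p[\![G]\!]$ is not linear, for any prime $p$.
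\end{eg}

\subsection{Magnus groups}

For a commutative ring $k$, let $\mathcal M(k)$ be the group of power series with constant term $1$ in the noncommuting variables $x,y$.

\begin{cor}
\label{cor:magnus}
The group $\mathcal M(k)$ is not linear if $2\in k^\times$, if $k$ is an infinite field, or if $k=\Z$.
\end{cor}

\begin{proof}
The ideal $(x,y)$ of $k\ps{x,y}$ lies in the radical and is not PI. So the first case follows from Corollary \ref{cor:semilocal}(1). If $k$ is an infinite field, then $k\ps{x,y}$ has many units and its unit group is $k^\times\times\mathcal M(k)$, so Theorem \ref{thm:main} applies.

For $k=\Z$, let $J\subset\Q\ps{x,y}$ consist of the series $f$ without constant term such that $f(Nx,Ny)$ has integer coefficients for some $N\ge1$. Then $\Q+J$ is a local ring with radical $J$, and $J$ is not PI. So $1+J$ is not linear. On the other hand, taking $N=1!,2!,3!,\dots$ exhibits $1+J$ as an increasing union of copies of $\mathcal M(\Z)$. Hence it embeds in an ultrapower of $\mathcal M(\Z)$, and an ultrapower of a linear group is linear.
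\end{proof}

\begin{rem}
\label{rem:two}
Lemma \ref{lem:ruler} requires a relation $s=\alpha a+\alpha'b$ among three elements of the group, with central coefficients. There is no such relation in $\mathcal M(\F_2)$. We do not know whether this group is linear, or whether the hypothesis on $2$ can be removed from Corollary \ref{cor:semilocal}.
\end{rem}

\end{document}
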